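# Every finite lattice is the homomorphism lattice of a four-element algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite members of the variety generated by a finite algebra $A$, ordered by the existence of homomorphisms, give a lattice $L_A$. Davey, Gray and Pitkethly proved that every finite distributive lattice has this form. They asked whether every finite lattice does, and whether finiteness of $L_A$ is decidable. We prove that every finite lattice is $L_A$ for a four-element algebra $A$ of finite signature, and that finiteness of $L_A$ is undecidable. With countable signatures, our construction represents continuum many infinite lattices on four elements.

## 1. Introduction

Write $B\to C$ if there is a homomorphism from $B$ to $C$, and call $B$ and $C$ *equivalent* if $B\to C\to B$. For a variety $\mathcal W$, let $L(\mathcal W)$ be the set of equivalence classes of its finite members, ordered by $\to$. If $\mathcal W$ is locally finite, this is a countable bounded lattice, with meet and join given by product and coproduct. The *homomorphism lattice* of a finite algebra $A$ is $L_A=L(\operatorname{Var}A)$.

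### Previous results

Davey, Gray and Pitkethly [1] introduced $L_A$. Their main theorem says that every finite distributive lattice is $L_Q$ for a quasi-primal algebra $Q$, whose size grows with the lattice. They also represented finite partition lattices, finite subspace lattices, the pentagon, and intervals in subgroup lattices of finite groups with a new top adjoined. They showed that the representable lattices are closed under finite products. They asked:

1. Is every countable bounded lattice, and in particular every finite lattice, of the form $L_A$?
2. Is it decidable whether $L_A$ is finite?

I know of no later progress on these questions. The basic non-distributive examples in [1] come from isomorphisms $L_A\cong\operatorname{Con}A$. A recent preprint [6] reports a finite lattice that is not the congruence lattice of any finite algebra, which would rule out that approach in general. We do not use [6].

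### New results

**Theorem A.** *Every finite lattice is isomorphic to $L_A$ for a four-element algebra $A$ of finite signature that has a semilattice operation.*

Call a bounded lattice $L$, with bounds $\bot$ and $\top$, *layered* if it is the union of finite sublattices $L_1\subseteq L_2\subseteq\cdots$ containing $\top$, where each $L_k\setminus\{\top\}$ is a down-set of $L$. The following lattices are layered:

- every finite lattice;
- every countable lattice with finite principal ideals, once a new top is adjoined;
- every lattice obtained from countably many nontrivial finite lattices by identifying their bottoms and identifying their tops.

The last construction, applied to chains, gives continuum many isomorphism types.

**Theorem B.** *Every layered lattice is isomorphic to $L_A$ for a four-element algebra $A$ of countable signature that has a semilattice operation.*

Finite signatures yield only countably many lattices, so they cannot suffice in Theorem B.

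**Theorem C.** *There is a computable sequence $A_0,A_1,\dots$ of algebras of finite signature, all on the same finite set, such that each $L_{A_m}$ is either a finite chain or the chain $\omega+1$, and it is undecidable which case holds.*

Theorem A answers the finite part of Question 1, and Theorem C answers Question 2. Section 6 shows that Theorem A cannot be obtained with congruence distributive varieties, such as the quasi-primal ones used in [1]. I do not settle Question 1 for arbitrary countable lattices, nor whether three elements suffice in Theorem A.

### Method and credit

The main new tool is Lemma 3. It realises the homomorphism lattice of a *subvariety* of a suitable variety $\operatorname{Var}F$ as $L_A$, where $|A|=|F|+1$.

Several ingredients are known. Flat algebras, the collapse of tuples having a zero coordinate, and the three-letter position markers of Section 5 come from McKenzie [3]; see also Willard [5]. The translation of implications into identities of flat algebras follows Jackson [2]. Encoding infinitely many independent conditions by operations of growing arity on a three-element set goes back to Yanov and Muchnik [7]. All the facts we need about these devices are proved below.

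## 2. Flat algebras

Consider a signature consisting of constants $0,e$, binary symbols $\wedge,*$, and a set $\Omega$ of further symbols of positive arity. In this paper, an algebra is *flat* if $0\ne e$,

$$
x\wedge y=\begin{cases}x&\text{if }x=y,\\0&\text{otherwise,}\end{cases}
\qquad
x*y=\begin{cases}y&\text{if }x=e,\\0&\text{otherwise,}\end{cases}
$$

and every $f\in\Omega$ takes the value $0$ at $(e,\dots,e)$ and whenever some argument is $0$. When we define operations on a flat algebra, **all unspecified values are $0$**.

The set $\{0,e\}$ is a subalgebra of any flat algebra $F$, and we denote it by $\mathbf 2$. In $\operatorname{Var}F$ we have $e*y\approx y$ and $0*y\approx0$. So a member of $\operatorname{Var}F$ is trivial exactly when it satisfies $0=e$, and every nontrivial member contains $\mathbf 2$. The trivial algebra lies strictly above every nontrivial member in the homomorphism order.

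A subset $Z$ of an algebra $R$ is *absorbing* if every basic operation with an argument in $Z$ takes its value in $Z$. Collapsing $Z$ to a point then gives a quotient algebra $R/Z$.

A *guarded implication* is a universally quantified formula

$$
p_1=e\ \ \&\ \cdots\ \&\ \ p_k=e\quad\Longrightarrow\quad q=r,
$$

where $p_1,\dots,p_k,q,r$ are terms. Its *associated identity* is $p*q\approx p*r$, where $p=p_1\wedge\dots\wedge p_k$.

**Lemma 1.** *Let $F$ be flat. A guarded implication holds in $F$ if and only if its associated identity does. In any member of $\operatorname{Var}F$, the identity entails the implication. In particular, guarded implications true in $F$ hold throughout $\operatorname{Var}F$.*

*Proof.* The first statement follows from the definitions of $\wedge$ and $*$. The second follows from $e\wedge e\approx e$ and $e*y\approx y$. ∎

Call an element $c$ of $B\in\operatorname{Var}F$ a *divisor* if $p(c,\bar d)=e$ for some tuple $\bar d$ in $B$ and some term $p(y,\bar y)$ in which $y$ occurs. In particular, $e$ is a divisor.

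**Lemma 2.** *Let $F$ be flat and let $B\in\operatorname{Var}F$.*

*(a) If $f$ is a basic operation and $f(\bar v)$ is a divisor in $B$, then $\bar v$ satisfies every equation that holds in $F$ at all tuples where $f$ is nonzero.*

*(b) Let $C$ be a subalgebra of $B$ whose nonzero elements are divisors. Suppose that, for each $f\in\Omega$, the condition $f(\bar v)\in C\setminus\{0\}$ forces all entries of $\bar v$ to lie in $C$. Then $C$ is a retract of $B$.*

*Proof.* (a) Choose $p$ witnessing that $f(\bar v)$ is a divisor. In $F$, the equation $p(f(\bar x),\bar y)=e$ implies $f(\bar x)\ne0$, and hence implies the equation in question. Apply Lemma 1.

(b) The hypothesis on $\Omega$ also holds for $\wedge$ and $*$. Indeed, let $c\in C\setminus\{0\}$. By (a), $v_1\wedge v_2=c$ gives $v_1=v_2=c$, and $v_1*v_2=c$ gives $v_1=e$ and $v_2=c$.

Let $\rho\colon B\to C$ fix $C$ and send everything else to $0$. If all entries of $\bar v$ lie in $C$, then $\rho(f(\bar v))=f(\rho\bar v)$. Otherwise both sides are $0$. ∎

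## 3. Passing to a subvariety costs one element

**Lemma 3.** *Let $F$ be a finite flat algebra. Let $\Gamma$ be a set of identities, each side of which contains a symbol from $\Omega\cup\{0\}$. Let $\mathcal W$ be the subvariety of $\operatorname{Var}F$ defined by $\Gamma$. Then there is an algebra $A$ with a semilattice operation such that*

$$
|A|=|F|+1\qquad\text{and}\qquad L_A\cong L(\mathcal W).
$$

*The signature of $A$ is that of $F$ with one extra symbol for each identity in $\Gamma$. When $\Omega$ and $\Gamma$ are finite, $A$ is computable from $F$ and $\Gamma$.*

*Proof.* Let $A=F\cup\{1\}$, where $1$ is a new element. Let $\pi\colon A\to F$ fix $F$ and send $1$ to $e$. In this proof, $e$ denotes the element of $F$. Define the operations of $A$ as follows.

- The constant symbol that names $e$ in $F$ names $1$ in $A$. The constant $0$ is unchanged.
- Put $1\wedge1=1*1=1$. In all other cases put $f^A(\bar x)=f^F(\pi\bar x)$, for $f\in\Omega\cup\{\wedge,*\}$.
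- For each identity $q(\bar x)\approx r(\bar x)$ in $\Gamma$, add a *switch operation*

$$
\sigma(u,\bar x)=
\begin{cases}
q^F(\pi\bar x)&\text{if }u=1,\\
r^F(\pi\bar x)&\text{if }u=e,\\
0&\text{otherwise.}
\end{cases}
$$

Then $\wedge$ is a semilattice operation with $e<1$. For all $x\in A$ we have $1*x=x$ and $e*x=\pi x$.

For $B\in\mathcal W$, let $B^+$ be its expansion by the term operations $\sigma(u,\bar x)=u*r(\bar x)$. This expansion does not change homomorphisms. So it suffices to show that every $B^+$ lies in $\operatorname{Var}A$, and that every finite member of $\operatorname{Var}A$ is equivalent to some finite $B^+$.

Both sides of each identity in $\Gamma$ vanish on $\{0,e\}$. Thus $\mathbf 2\in\mathcal W$, and $\{0,1\}$ is a subalgebra of $A$ isomorphic to $\mathbf 2^+$. Below, $\mathbf 0,\mathbf e,\mathbf 1$ denote constant tuples.

**Every $B^+$ lies in $\operatorname{Var}A$.** Choose a surjective homomorphism $h\colon R\to B$, where $R\le F^I$ and $I\neq\varnothing$. Then $R\cup\{\mathbf 1\}$ is a subalgebra of $A^I$. For the switches, this holds because

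$$
\sigma(\mathbf 1,\bar x)=q(\pi\bar x),
\qquad
\sigma(u,\bar x)=u*r(\pi\bar x)\quad(u\in R),
$$

with the right-hand sides computed in $R$. Since $B$ satisfies $\Gamma$, the map $h\pi$ is a homomorphism from this subalgebra onto $B^+$.

**Every finite $D\in\operatorname{Var}A$ is equivalent to some finite $B^+$.** We may assume that $D$ is nontrivial. Choose a surjective homomorphism $h\colon S\to D$, where $S\le A^I$ and $I$ is finite and as small as possible. Put

$$
U=\{u\in S:h(u)=h(\mathbf 1)\}.
$$

Let $u\in U$. For every $s\in S$ we have $h(s)=h(\mathbf 1*s)=h(u*s)$. The tuple $u*s$ depends only on the restriction of $s$ to $J=\{i:u_i\in\{e,1\}\}$. So $h$ factors through the projection of $S$ to $A^J$, and minimality gives $J=I$. Hence

$$
U\subseteq\{e,1\}^I. \tag{1}
$$

*Case 1: $\mathbf e\notin U$.* The switches and the operations in $\Omega$ never take the value $1$ in $A$. By (1), they therefore never take a value in $U$ when applied in $S$.

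Suppose that $s\wedge t$ or $s*t$ belongs to $U$. By (1), $s,t\in\{e,1\}^I$, so $s*t=s\wedge t$. Then

$$
h(s)=h(s\wedge\mathbf 1)=h\bigl(s\wedge(s\wedge t)\bigr)=h(s\wedge t).
$$

Thus $s\in U$, and likewise $t\in U$. Conversely, $U$ is closed under $\wedge$ and $*$. Also $\mathbf 0\notin U$.

It follows that sending $h(\mathbf 1)$ to $e$ and all other elements to $0$ gives a homomorphism $D\to\mathbf 2^+$. We also have $\mathbf 2^+\cong\{\mathbf 0,\mathbf 1\}\to D$. So $D$ is equivalent to $\mathbf 2^+$.

*Case 2: $\mathbf e\in U$.* Now $R=S\cap F^I$ is a subalgebra of $F^I$. For $s\in S$ we have $\pi s=\mathbf e*s\in R$ and $h(\pi s)=h(s)$. So $h$ maps $R$ homomorphically onto the reduct $B$ of $D$ obtained by forgetting the switches. In particular, $B\in\operatorname{Var}F$.

For $q\approx r$ in $\Gamma$ and any tuple $\bar x$ in $R$,

$$
h(q^R(\bar x))=h(\sigma(\mathbf 1,\bar x))=h(\sigma(\mathbf e,\bar x))=h(r^R(\bar x)).
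$$

Hence $B\in\mathcal W$. Finally, $\sigma(u,\bar x)=u*r^R(\bar x)$ on $R$, so $D=B^+$. ∎

## 4. Proof of Theorems A and B

The one-element lattice is represented by any four-element semilattice. So let $L=\bigcup_kL_k$ be a nontrivial layered lattice. We construct a three-element flat algebra $F$ and a subvariety $\mathcal W$ of $\operatorname{Var}F$ with $L(\mathcal W)\cong L$.

### 4.1. A rigid family of sets

Put $X=L\setminus\{\bot,\top\}$ and $X_k=X\cap L_k$. List $X$ without repetition as $x_1,x_2,\dots$, so that each $X_k$ is an initial segment. For $x\in X$, define

$$
n(x)=2+\min\{|X_k|:x\in X_k\}.
$$

Then $n(x_j)\ge j+2$. Since $L$ is layered, for $w,x,y\in X$ we have

$$
w\le x\vee y\ne\top\quad\Longrightarrow\quad n(w)\le\max(n(x),n(y)). \tag{2}
$$

Let $N=\{1,2,\dots\}$, and call the sets $T_i=\{i,i+1,\dots\}$ *tails*. For $x=x_j$ and $n=n(x)$, put

$$
S_x=\bigl\{\{1\},\dots,\{n\},\ T_2,\dots,T_{n+1},\ \{j,n\}\bigr\}.
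$$

Let $\mathcal S=\{N\}\cup\bigcup_{x\in X}S_x$. All members of $\mathcal S$ are nonempty, its infinite members are tails, and the only finite intervals in it are singletons. The pair $\{j,n(x_j)\}$ belongs to $S_y$ only for $y=x_j$.

Let $F=\{0,e,b\}$. Identify a set $s\subseteq N$ with the element of $F^N$ that equals $e$ on $s$ and $b$ elsewhere. Thus $N$ is identified with $\mathbf e$. Let $\bar s_x$ be a tuple listing $S_x$, and let $\bar s_x(i)=(s(i))_{s\in S_x}$ be its $i$-th *row*. This row determines, and is determined by, $\min(i,n(x)+1)$.

**Lemma 4.** *Let $\bar u=(u_s)_{s\in S_x}$ have entries in $\mathcal S$. If every row of $\bar u$ is a row of $\bar s_x$, then $\bar u=\bar s_x$.*

*Proof.* Write $x=x_j$ and $n=n(x)$. There is a map $\varphi\colon N\to\{1,\dots,n+1\}$ with $u_s=\varphi^{-1}(s)$ for all $s\in S_x$. The fibres $P_i=\varphi^{-1}(i)$ and the unions $Q_i=P_i\cup\dots\cup P_{n+1}$ all belong to $\mathcal S$.

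Any two tails meet, so exactly one fibre $P_r$ is infinite. Then $Q_1,\dots,Q_r$ are tails. For $i<r$, the set $P_i=Q_i\setminus Q_{i+1}$ is a finite interval, hence a singleton. As $Q_1=N$, it follows that $P_i=\{i\}$ for $i<r$ and that $Q_r=T_r$. If $r=n+1$, we are done.

Suppose that $r\le n$. Then $Q_{r+1}=T_r\setminus P_r$ is a finite interval, hence a singleton. It is the union of $n+1-r$ nonempty fibres, so $r=n$ and $P_n=T_{n+1}$. But then $u_{\{j,n\}}=\{j\}\cup T_{n+1}$ is infinite and is not a tail, a contradiction. ∎

### 4.2. The algebras

For $z\in L\setminus\{\top\}$, let

$$
D_z=\bigcup\{S_w:w\in X,\ w\le z\}.
$$

This set is finite. For $x\in X$, we have $S_x\subseteq D_z$ if and only if $x\le z$.

Make $F$ a flat algebra by letting $\Omega$ consist of the following operations.

- For each $x\in X$, an operation $t_x$ with $t_x(\bar s_x(i))=e$ for all $i\in N$.
- For all $x,y\in X$ with $x\vee y\ne\top$, and each $s\in D_{x\vee y}$, an operation $g_{x,y,s}$ with $g_{x,y,s}(\bar s_x(i),\bar s_y(i))=s(i)$ for all $i\in N$.

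The operations $g_{x,y,s}$ are well defined by (2). Every row contains $b$ and no row contains $0$, so $F$ is flat.

Let $Z\subseteq F^N$ be the absorbing set of tuples having a zero coordinate. On arguments from $\mathcal S$, the operations of $F^N$ take values in $Z$, with the following exceptions:

$$
s\wedge s=s,\qquad \mathbf e*s=s,\qquad t_x(\bar s_x)=\mathbf e,\qquad g_{x,y,s}(\bar s_x,\bar s_y)=s. \tag{3}
$$

For $t_x$ and $g_{x,y,s}$, this follows from Lemma 4. Hence $\mathcal S\cup Z$ is a subalgebra, and $C=(\mathcal S\cup Z)/Z$ is a flat algebra in $\operatorname{Var}F$. Its universe is $\{0\}\cup\mathcal S$, and (3) lists all nonzero values of its operations of positive arity.

For $z\ne\top$, put $C_z=\{0,e\}\cup D_z$. This is a finite subalgebra of $C$, because $S_x,S_y\subseteq D_z$ implies $x\vee y\le z$.

In any algebra of this signature, call a tuple $\bar u$ an *$x$-witness* if $t_x(\bar u)=e$. Homomorphisms preserve witnesses, and $C_z$ has an $x$-witness exactly when $x\le z$. Also $C_y\subseteq C_z$ when $y\le z$. Therefore

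$$
C_y\to C_z\iff y\le z\qquad(y,z\ne\top). \tag{4}
$$

### 4.3. The subvariety

For $x\in X$ and $c\in C_x$, define a term $\gamma_{x,c}(\bar u)$. It is the constant $c$ if $c\in\{0,e\}$, and it is $g_{x,x,c}(\bar u,\bar u)$ otherwise. Thus $\gamma_{x,c}(\bar s_x)=c$.

By (3), every $C_z$ satisfies the following, for all $w,x,y\in X$.

- **(W1)** Any two $x$-witnesses are equal.
- **(W2)** If $x\vee y=\top$, $\bar u$ is an $x$-witness and $\bar v$ is a $y$-witness, then $0=e$.
- **(W3)** If $w\le x\vee y\ne\top$, $\bar u$ is an $x$-witness and $\bar v$ is a $y$-witness, then $(g_{x,y,s}(\bar u,\bar v))_{s\in S_w}$ is a $w$-witness.
- **(W4)** If $\bar u$ is an $x$-witness, then $c\mapsto\gamma_{x,c}(\bar u)$ is a homomorphism from $C_x$.

Each condition is a set of guarded implications. For (W4), there is one implication for each entry in the operation tables of $C_x$.

Let $\Gamma$ be the set of associated identities, and let $\mathcal W$ be the subvariety of $\operatorname{Var}F$ that it defines. By Lemma 1, $\mathcal W$ contains every $C_z$, and all its members satisfy (W1)–(W4).

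**Lemma 5.** *Every finite nontrivial $B\in\mathcal W$ retracts onto a copy of some $C_z$.*

*Proof.* Suppose that $B$ has an $x$-witness. Then (W4) gives a homomorphism $C_x\to B$, and we claim that it is injective. Otherwise it identifies distinct elements $c,c'$ with $c\ne0$. It then identifies $c=c\wedge c$ with $c\wedge c'=0$. Either $c=e$, or $c$ is an entry of a witness $\bar s_w$ in $C_x$. In both cases $e=0$ in $B$, a contradiction.

Let

$$
I=\{\bot\}\cup\{x\in X:B\text{ has an }x\text{-witness}\}.
$$

Since $|C_{x_j}|>j$, the claim shows that $I$ is finite. By (W2) and (W3), it is an ideal of $L$. So it has a largest element $z$, and $z\ne\top$.

Identify $C_z$ with a subalgebra of $B$, using the claim or, when $z=\bot$, the subalgebra $\mathbf 2$. By (W1), the only witnesses in $B$ are the tuples $\bar s_x$ with $x\le z$. These lie in $C_z$.

Every nonzero element of $C_z$ is a divisor. Suppose that $f\in\Omega$ and $f(\bar v)\in C_z\setminus\{0\}$. By Lemma 2(a), if $f=t_x$ then $\bar v$ is an $x$-witness. Similarly, if $f=g_{x,y,s}$ then $\bar v$ is an $x$-witness followed by a $y$-witness. In either case, the entries of $\bar v$ lie in $C_z$. Lemma 2(b) gives the retraction. ∎

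By (4) and Lemma 5, we obtain an isomorphism $L\cong L(\mathcal W)$ by sending $z\ne\top$ to the class of $C_z$ and $\top$ to the class of the trivial algebra.

Both sides of each identity in $\Gamma$ contain some $t_x$. So Lemma 3 gives a four-element algebra $A$, with a semilattice operation, such that $L_A\cong L$. The sets $\Omega$ and $\Gamma$ are countable, and they are finite when $L$ is finite. This proves Theorems A and B. ∎

## 5. Proof of Theorem C

### 5.1. Counter machines

Consider four binary relations on $\omega=\{0,1,2,\dots\}$:

$$
\mathrm{inc}=\{(i,i+1):i\in\omega\},\quad
\mathrm{dec}=\mathrm{inc}^{-1},\quad
\mathrm{stay}=\{(i,i):i\in\omega\},\quad
\mathrm{zero}=\{(0,0)\}.
$$

A *two-counter machine* has a finite set $Q$ of states, including $q_0$ and $q_h$, and finitely many instructions $(q,\alpha,\beta,q')$, where $\alpha$ and $\beta$ are among these relations. Such an instruction allows a move from $(q,i,j)$ to $(q',i',j')$ whenever $(i,i')\in\alpha$ and $(j,j')\in\beta$. The machine *halts on $m$* if a configuration with state $q_h$ is reachable from $(q_0,m,0)$.

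By Minsky's theorem [4], there is a machine for which it is undecidable whether it halts on a given $m$. Fix such a machine.

### 5.2. The variety

Let $\Sigma$ be the chain $-<\circ<+$, and put

$$
E=\{(-,-),\ (-,\circ),\ (\circ,+),\ (+,+)\}.
$$

For $x,y\in\Sigma$, write $x\prec y$ if $x\le y$ and $(x,y)\ne(\circ,\circ)$. This relation is transitive and contains $E$. For $\alpha=\mathrm{inc},\mathrm{dec},\mathrm{stay},\mathrm{zero}$, let $\hat\alpha$ be, respectively, $E$, $E^{-1}$, equality on $\Sigma$, and $\{(-,-),(\circ,\circ)\}$.

For each $m$ we define a flat algebra $F_m$ on the disjoint union

$$
\{0,e\}\cup\Sigma\cup(Q\times\Sigma\times\Sigma).
$$

The set $\Omega$ contains two main operations:

$$
\iota(x)=e\ \text{ if }x\in\{-,\circ\},
\qquad
x\cdot y=x\ \text{ if }(x,y)\in E.
$$

For $n\ge1$, put

$$
p_n(x_0,\dots,x_{n-1})=\iota\bigl(x_0\cdot(x_1\cdot(\cdots x_{n-1}))\bigr).
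$$

In any algebra, call a solution of $p_n=e$ an *$n$-path*. In $F_m$, the paths are exactly the $E$-walks that start at $-$ or $\circ$.

The remaining members of $\Omega$ are called *auxiliary*. Four of them are

$$
\begin{aligned}
k_1(x,y)&=x\wedge y&&\text{if }x\prec y,\\
k_2(x,y)&=\iota(y)&&\text{if }x\prec y,\\
k_3(x,y)&=x\cdot y&&\text{if }y\le x\text{ in }\Sigma,\\
k_4(x,y,z)&=x\cdot z&&\text{if }x\prec y\prec z.
\end{aligned}
$$

The others simulate the machine, with one step operation for each instruction $\tau=(q,\alpha,\beta,q')$:

$$
\begin{aligned}
\operatorname{start}(x_0,\dots,x_m)&=(q_0,x_m,x_0)&&\text{if }(x_0,\dots,x_m)\text{ is a path},\\
\operatorname{step}_\tau((q,x,y),x',y')&=(q',x',y')&&\text{if }(x,x')\in\hat\alpha\text{ and }(y,y')\in\hat\beta,\\
\operatorname{halt}((q_h,x,y))&=e&&\text{for }x,y\in\Sigma.
\end{aligned}
$$

Let $\Gamma_m$ consist of the identities $f(\bar x)\approx0$ for all auxiliary $f$, together with

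$$
\iota(x\wedge y)\approx\iota(x)\wedge\iota(y),
\qquad
(x\wedge x')\cdot(y\wedge y')\approx(x\cdot y)\wedge(x'\cdot y'). \tag{5}
$$

Let $\mathcal W_m$ be the subvariety of $\operatorname{Var}F_m$ defined by $\Gamma_m$.

Let $P$ be the flat algebra on $\{0,e,s_0,s_1,\dots\}$ in which the only nonzero values of operations in $\Omega$ are

$$
\iota(s_0)=e,\qquad s_i\cdot s_{i+1}=s_i.
$$

It satisfies $\Gamma_m$. For $n\ge0$, let $P_n$ be the subalgebra $\{0,e,s_0,\dots,s_{n-1}\}$. It has a $k$-path exactly when $1\le k\le n$. Hence $P_k\to P_n$ if and only if $k\le n$.

**Lemma 6.** *Every finite nontrivial $B\in\mathcal W_m$ retracts onto a copy of some $P_n$.*

*Proof.* First, $B$ has at most one $n$-path for each $n$. Indeed, if $\bar u$ and $\bar v$ are $n$-paths, then so is their entrywise meet $\bar u\wedge\bar v$, by (5). The guarded implications $p_n(\bar u\wedge\bar v)=e\Rightarrow u_i=v_i$ hold in $F_m$, hence in $B$.

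Next, let $\bar u$ be an $n$-path in $B$. The following equations hold for paths in $F_m$, so they hold for $\bar u$ by Lemma 1:

$$
\iota(u_0)=e,\qquad u_i\cdot u_{i+1}=u_i,\qquad u_i\wedge e=0,\qquad u_i*y=0\ \text{ for all }y,
$$

and

$$
\begin{aligned}
u_i\wedge u_j&=k_1(u_i,u_j)&&(i<j),\\
\iota(u_j)&=k_2(u_0,u_j)&&(j>0),\\
u_i\cdot u_j&=k_3(u_i,u_j)&&(j\le i),\\
u_i\cdot u_j&=k_4(u_i,u_{i+1},u_j)&&(j>i+1).
\end{aligned}
$$

All auxiliary operations vanish in $B$. Also $\iota(e)=e\cdot y=y\cdot e=0$ holds throughout $\operatorname{Var}F_m$. So $s_i\mapsto u_i$ defines a homomorphism $P_n\to B$. Each $u_i$ is nonzero, since $p_n(\bar u)=e\ne0$. The equations for $\wedge$ then show that this homomorphism is injective.

Since $B$ is finite, there is therefore a largest $n$ for which $B$ has an $n$-path; take $n=0$ if it has no path. Identify $P_n$ with its copy in $B$. By uniqueness, every path in $B$ lies in $P_n$.

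We check the hypotheses of Lemma 2(b). The nonzero elements of $P_n$ are divisors. Suppose that $f\in\Omega$ and $f(\bar v)=c\in P_n\setminus\{0\}$. Then $f$ is not auxiliary.

If $f=\iota$, its argument is a $1$-path by Lemma 2(a), and so lies in $P_n$.

Otherwise $c=v_1\cdot v_2$. The guarded implication $x\cdot y=e\Rightarrow0=e$ holds in $F_m$, so $c\ne e$. Thus $c=s_i$ for some $i$. Then

$$
p_{i+2}(s_0,\dots,s_{i-1},v_1,v_2)=p_{i+1}(s_0,\dots,s_i)=e.
$$

So $v_1$ and $v_2$ are entries of a path, and they lie in $P_n$. Lemma 2(b) now applies. ∎

### 5.3. The two cases

**Suppose that the machine halts on $m$.** Choose a halting run, and let $n$ exceed all its counter values. Let its successive instructions be $\tau_1,\dots,\tau_\ell$, and let $(i_k,j_k)$ be the counter values after move $k$. Define terms in $x_0,\dots,x_{n-1}$ by

$$
H_0=\operatorname{start}(x_0,\dots,x_m),
\qquad
H_k=\operatorname{step}_{\tau_k}(H_{k-1},x_{i_k},x_{j_k}).
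$$

If $\bar u$ is an $n$-path in $F_m$, and $(i,j)\in\alpha$ with $i,j<n$, then $(u_i,u_j)\in\hat\alpha$. By induction, $H_k(\bar u)=(q,u_i,u_j)$, where $(q,i,j)$ is the configuration after $k$ moves. So $F_m$ satisfies

$$
p_n(\bar x)=e\quad\Longrightarrow\quad\operatorname{halt}(H_\ell(\bar x))=e.
$$

By Lemma 1, this holds in $\mathcal W_m$, where $\operatorname{halt}$ is identically $0$. Thus no nontrivial member of $\mathcal W_m$ has an $n$-path. By Lemma 6, $L(\mathcal W_m)$ is a finite chain.

**Suppose that the machine does not halt on $m$.** We show that $P\in\operatorname{Var}F_m$. Define $s_i\in F_m^{\,\omega}$ by

$$
s_i(w)=
\begin{cases}
-&\text{if }i<w,\\
\circ&\text{if }i=w,\\
+&\text{if }i>w.
\end{cases}
$$

Say that a relation holds between tuples if it holds at every coordinate. Then

$$
\begin{aligned}
s_i\le s_j&\iff i\le j, &\qquad s_i\prec s_j&\iff i<j,\\
(s_i,s_j)\in E&\iff j=i+1, &\qquad s_i\in\{-,\circ\}^\omega&\iff i=0.
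\end{aligned}
\tag{6}
$$

The implications from right to left are immediate. For the converses, inspect coordinate $j$ in the first two statements, coordinates $j$ and $i+1$ in the third, and coordinate $0$ in the fourth. In particular, $(s_i,s_j)\in\hat\alpha$ if and only if $(i,j)\in\alpha$.

Let $Z\subseteq F_m^{\,\omega}$ consist of all tuples having a zero coordinate, together with the *configuration tuples*

$$
w\mapsto(q,s_i(w),s_j(w)),
$$

where $(q,i,j)$ is reachable from $(q_0,m,0)$. Put $R=Z\cup\{\mathbf e,s_0,s_1,\dots\}$. By (6), an operation of positive arity applied to members of $R$ gives a tuple with a zero coordinate, except in these cases:

- $r\wedge r=r$ and $\mathbf e*r=r$;
- $\iota(s_0)=\mathbf e$ and $s_i\cdot s_{i+1}=s_i$;
- $\operatorname{start}(s_0,\dots,s_m)$ is the initial configuration tuple;
- $\operatorname{step}_\tau$ takes a configuration tuple to another one by a legal move.

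The operations $k_1,\dots,k_4$ give no exceptions, by (6). The operation $\operatorname{halt}$ gives none, because no reachable configuration has state $q_h$.

Thus $R$ is a subalgebra, $Z$ is absorbing in $R$, and all auxiliary operations on $R$ take their values in $Z$. So $R/Z\cong P$. It follows that every $P_n$ lies in $\mathcal W_m$. By Lemma 6, $L(\mathcal W_m)$ is the chain $P_0<P_1<\cdots$ followed by the trivial algebra. It has order type $\omega+1$.

Finally, apply Lemma 3 to $F_m$ and $\Gamma_m$. It computes an algebra $A_m$ of finite signature with $L_{A_m}\cong L(\mathcal W_m)$, on a universe that does not depend on $m$. This lattice is finite exactly when the machine halts on $m$. This proves Theorem C. ∎

## 6. Congruence distributive varieties do not suffice

**Proposition 7.** *If $A$ is finite and $\operatorname{Var}A$ is congruence distributive, then $L_A$ is meet-semidistributive:*

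$$
x\wedge y=x\wedge y'=z\quad\Longrightarrow\quad x\wedge(y\vee y')=z.
$$

*In particular, $L_A$ is not the five-element diamond $M_3$.*

*Proof.* Choose finite algebras $X,Y,Y'$ representing $x,y,y'$. Let $C$ be an algebra of least size in the class $z$. Any homomorphism $X\times Y\to C$ is surjective, since its image also lies in the class $z$.

Let $\theta$ be the kernel of such a homomorphism, and let $\eta_1,\eta_2$ be the projection kernels. Distributivity gives $\theta=(\theta\vee\eta_1)\wedge(\theta\vee\eta_2)$, and the relational product of these two congruences is the full relation. So $C$ has complementary factor congruences $\alpha,\beta$ with $X\to C/\alpha$ and $Y\to C/\beta$. Likewise, it has complementary factor congruences $\alpha',\beta'$ with $X\to C/\alpha'$ and $Y'\to C/\beta'$.

Applying the same distributivity argument to $\beta$ and the pair $\alpha',\beta'$ gives

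$$
C\cong C/\alpha\ \times\ C/(\beta\vee\alpha')\ \times\ C/(\beta\vee\beta').
$$

The algebra $X$ maps to the first two factors, and both $Y$ and $Y'$ map to the third. Hence $X\times(Y\sqcup Y')\to C$, that is, $x\wedge(y\vee y')\le z$. The reverse inequality is clear. ∎
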